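\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Field}{\mathbb F}
\newcommand{\s}{\mathbf s}
\newcommand{\HFa}{\widehat{\mathrm{HF}}}
\newcommand{\HFm}{\mathrm{HF}^-}
\newcommand{\HFLa}{\widehat{\mathrm{HFL}}}
\newcommand{\wid}{\mathrm{wd}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\volF}{\mathrm{vol}_{\mathrm{HF}}}

\begin{document}
\title{Maslov gradings and the volume of a surface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $Y$ is the link of a normal surface singularity. We show that Wahl's volume of the singularity is determined by the Heegaard Floer homology of the finite covers of $Y$. It is four times the lower limit, over these covers, of the spread of the Maslov gradings of $\HFa$ divided by the degree. The main step is an asymptotic formula for this spread for negative definite plumbings with cycles and with vertices of large genus. As applications we characterize log canonical singularities, and recover the Seifert volume of $\widetilde{\mathrm{SL}}_2$-manifolds, in Floer theoretic terms.
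\end{abstract}
\maketitle

\section{Introduction}
A basic question about Heegaard Floer homology is how much of the geometry of a 3-manifold it sees. Links of normal surface singularities form a natural test case. When the link is a rational homology sphere, its resolution graph is a tree of spheres, and N\'emethi \cite{lattice} associated lattice homology to it, extending \cite{OSzplum}. Ozsv\'ath, Stipsicz and Szab\'o developed a knot filtration, a connected sum formula and a surgery formula for this theory \cite{OSSknots}, and related it to Heegaard Floer homology by a spectral sequence \cite{OSSspec}. Zemke then proved that the two theories are isomorphic for trees of spheres \cite{Zemke}; for the version for links see \cite{BLZ}.

On the geometric side, Wahl \cite{Wahl} attached to the singularity a rational number $\Vol(Y)=-P\cdot P$. It depends only on the link $Y$, and like hyperbolic volume it is multiplicative under finite covers. To compare it with Floer homology one should therefore pass to covers. This leaves the scope of the results above, since the graphs of the covers have cycles and vertices of positive genus. In this paper we show that the lattice picture still controls the Maslov gradings of such manifolds to leading order, and that the leading term is Wahl's volume.

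For a closed oriented 3-manifold $Y$ and a torsion spin$^c$ structure $\s$, let $\wid(Y,\s)$ be the difference between the largest and the smallest Maslov grading in which $\HFa(Y,\s)$ is nonzero. The \emph{width} $\wid(Y)$ is the maximum of these numbers over all torsion $\s$. Define
\[
\volF(Y)=4\,\sup_{Y_1\to Y}\ \inf_{Y_2\to Y_1}\ \frac{\wid(Y_2)}{\deg(Y_2\to Y)}\in[0,\infty],
\]
where $Y_1$ runs over the connected finite covers of $Y$, and $Y_2$ over those of $Y_1$. This is four times the lower limit of the normalized width along the directed set of finite covers.

\begin{thm}\label{thm:main}
For the link $Y$ of any normal surface singularity,
\[
\volF(Y)=\Vol(Y).
\]
Moreover, there is a tower of finite covers $Y_k\to Y$, eventually covering every finite cover of $Y$, for which $4\,\wid(Y_k)/\deg(Y_k\to Y)$ converges to $\Vol(Y)$.
\end{thm}

The theorem rests on the following estimate, in which the graph may have cycles and any number of bad vertices.

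\begin{thm}\label{thm:genus}
Let $\Gamma$ be a connected weighted graph with negative definite intersection matrix $-M$. For a vector $g=(g_v)$ of non-negative integers, let $Y(\Gamma,g)$ be the boundary of the plumbing along $\Gamma$ of disk bundles over surfaces of genera $g_v$. There is a constant $C$, depending only on $\Gamma$, such that for all $g$
\[
\bigl|\,\wid(Y(\Gamma,g))-g^TM^{-1}g\,\bigr|\le C\Bigl(1+\sum_v g_v\Bigr).
\]
\end{thm}

For a single vertex these manifolds are circle bundles, whose Floer homology was computed in \cite{OSzint}. Theorem~\ref{thm:main} has the following consequences.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item A normal surface singularity is log canonical if and only if its link has $\volF=0$.
\item If $Y$ is a closed oriented 3-manifold with $\widetilde{\mathrm{SL}}_2$ geometry, then $4\pi^2\volF(Y)$ is the Seifert volume of $Y$.
\end{enumerate}
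\end{cor}

\begin{rem}
These results fall well short of a lattice description of Heegaard Floer homology for all plumbings. We determine only the leading term of the width, and not the groups. We do not prove that the lower limit defining $\volF$ is a limit, because the constant in Theorem~\ref{thm:genus} depends on the graph. We also do not treat indefinite plumbings or hyperbolic manifolds.
\end{rem}

The upper bound in Theorem~\ref{thm:genus} uses two earlier ideas. We read the link surgery formula of Manolescu and Ozsv\'ath \cite{MO} as a complex over a cubical lattice, as in \cite{OSSspec}. We then cancel the part of the lattice lying outside a box. This is a quantitative form of the proof of finite generation in \cite[Section~8]{OSSknots}, which in turn goes back to \cite{OSzplum,lattice}.

Section~\ref{sec:volume} recalls the volume and describes the graphs of finite covers. In Section~\ref{sec:lower} we bound the width from below. Sections~\ref{sec:surgery} and~\ref{sec:upper} contain the upper bound and the proof of Theorem~\ref{thm:genus}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:covers}, and Section~\ref{sec:example} gives an example.

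\subsection*{Notation}
We work over $\Field=\Z/2\Z$, with the generator of $\HFm(S^3)$ in degree $0$. A \emph{plumbing graph} $G$ is a finite connected graph without loops; multiple edges are allowed. Its vertex set is $V$, and it has $n$ vertices and $e$ edges. A vertex $v$ has weight $-m_v$, genus $g_v$ and valency $d_v$. We put $|g|=\sum_v g_v$.

The matrix $M$ has $M_{vv}=m_v$, and for $v\ne w$ the entry $-M_{vw}$ is the number of edges from $v$ to $w$. We always assume that $M$ is positive definite. Since its off-diagonal entries are non-positive, all entries of $M^{-1}$ are non-negative. The plumbed 4-manifold is $X_G$, and $Y_G=\partial X_G$. A class $K\in H^2(X_G;\Z)$ is identified with the vector of its values on the vertices, so that $K^2=-K^TM^{-1}K$.

\section{Review of the volume}\label{sec:volume}
By Grauert's theorem, $X_G$ is a neighbourhood of the exceptional curve $E=\sum_vE_v$ in a good resolution of a normal surface singularity with link $Y_G$. Conversely, every link arises in this way. The canonical class $K$ has $K\cdot E_v=2g_v-2+m_v$, and so
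\[
\kappa_v:=(K+E)\cdot E_v=2g_v-2+d_v .
\]
We write
\[
\mathcal V(G)=-(K+E)^2=\kappa^TM^{-1}\kappa .
\]
Let $P$ be the nef part in the Zariski decomposition of $K+E$. Wahl \cite{Wahl} proved that $\Vol(Y_G)=-P\cdot P$ depends only on the link. He also proved that it is multiplied by $D$ in a cover of degree $D$, and that it vanishes exactly for log canonical singularities. If all $\kappa_v\ge0$, then $P=K+E$, and $\Vol(Y_G)=\mathcal V(G)$.

\begin{lem}\label{lem:cover}
If $Y'\to Y_G$ is a connected cover of degree $D$, then $Y'=Y_{G'}$ for a plumbing graph $G'$ with $\mathcal V(G')=D\,\mathcal V(G)$ and with at most $D(n+e)$ vertices.
\end{lem}
\begin{proof}
The cover extends to a finite map from a normal surface to $X_G$, branched along $E$. This surface is smooth except over the double points of $E$. At a point of local degree $k$ over a double point it has a cyclic quotient singularity of order at most $k$, whose minimal resolution is a chain of fewer than $k$ curves; see \cite[Chapter~III, Section~5]{BHPV}. Resolving these points gives a good resolution, with exceptional curve $E'$ and graph $G'$. At most $D$ components of $E'$ dominate each $E_v$, and fewer than $D$ lie over each double point. This gives the bound on the number of vertices.

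Near the preimage of a double point the map to $X_G$ is toric, and elsewhere it is locally a cyclic cover branched along a smooth curve. Hence $K'+E'$ is the pull-back of $K+E$, and $(K'+E')^2=D(K+E)^2$.
\end{proof}

\begin{defn}
The graph $G$ is \emph{ample enough} if each vertex has $g_v\ge1$ or $d_v=2$.
\end{defn}
For such a graph all $\kappa_v\ge 0$, so $\Vol(Y_G)=\mathcal V(G)$.

\begin{lem}\label{lem:ample}
A singularity link with infinite fundamental group has a finite cover of the form $Y_G$ with $G$ ample enough.
\end{lem}
\begin{proof}
The link is an irreducible graph manifold, and its finite covers are again singularity links. We use Neumann's description \cite{Neumann} of the minimal good resolution graph in terms of the link.

If the link is Seifert fibered, it is covered by a circle bundle over a surface of positive genus. The graph of this cover is a single vertex. If the link has Sol geometry, it is covered by a torus bundle, whose graph is a cycle of spheres.

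In the remaining case there is a finite cover all of whose JSJ pieces are products of a circle with a surface of positive genus \cite{Hempel,LW}. The vertices of its graph with positive genus or with valency at least three correspond to these pieces, so they all have positive genus. A string of spheres ending in a leaf would correspond to an exceptional fiber, so there are none. All other vertices therefore have valency two.
\end{proof}

\section{A lower bound for the width}\label{sec:lower}
The next bound holds for every graph. Its error term involves only the number of vertices, which will be important for covers.

\begin{prop}\label{prop:lower}
For every plumbing graph $G$,
\[
\wid(Y_G)\ \ge\ \frac14\,\mathcal V(G)+|g|+\frac e2-n .
\]
\end{prop}
\begin{proof}
Put $X=X_G$, $Y=Y_G$ and $b=b_1(X)$. Let $\s$ be the restriction to $Y$ of the spin$^c$ structure of the complex structure on $X$. It is torsion, since $M$ is invertible. We find two nonzero classes in $\HFa(Y,\s)$ whose gradings are far apart.

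\emph{A class of low degree.} The minimal resolution deforms to a Stein filling of the canonical contact structure on $Y$ \cite{BdO}. The contact invariant in $\HFa(-Y)$ is therefore nonzero, and its degree is determined by the filling \cite[Theorem~1.5 and Proposition~4.6]{OSzcontact}. By duality, $\HFa(Y,\s)$ is nonzero in degree
\begin{equation}\label{eq:low}
\frac{K^2-2\chi(X)-3\sigma(X)+2}{4}=\frac{K^2+n}{4}+\frac b2 .
\end{equation}
This expression is unchanged by blowing up, so we may evaluate it on $X$.

\emph{A class of high degree.} For $l\in\Z^V$, twist the spin$^c$ structure on $X$ by the line bundle of the cycle $\sum_v l_vE_v$. With a suitable choice of sign, the result has first Chern class $-K_l$, where $K_l=K-2Ml$. It still restricts to $\s$.

The manifold $X$ is obtained from $\natural^b\,S^1\times B^3$ by attaching $n$ two-handles. Each of these is a negative definite cobordism on whose ends our spin$^c$ structure is torsion. It therefore induces an isomorphism on $\mathrm{HF}^\infty$ \cite[Proposition~9.4]{OSzabs}. The top generator of $\HFm(\#^bS^1\times S^2)$ has degree $b/2$, and it follows that it maps to a nonzero element of $\HFm(Y,\s)$ of degree
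\begin{equation}\label{eq:high}
\frac{K_l^2+n}{4}+\frac b2 .
\end{equation}
A nonzero element of maximal degree in $\HFm(Y,\s)$ is not divisible by $U$, so it has nonzero image in $\HFa(Y,\s)$. Hence $\HFa(Y,\s)$ is nonzero in some degree at least \eqref{eq:high}. Comparing with \eqref{eq:low}, we get
\begin{equation}\label{eq:diff}
4\,\wid(Y)\ge K_l^2-K^2\qquad\text{for all }l\in\Z^V .
\end{equation}

\emph{The choice of $l$.} With $\xi=\frac12M^{-1}K$ we have $-K_l^2=4(\xi-l)^TM(\xi-l)$. Round each $\xi_v$, independently and at random, to one of its two neighbouring integers, so that the mean is $\xi_v$. Each variance is at most $\frac14$, so the expected value of $-K_l^2$ is at most $\sum_v m_v$. Thus $-K_l^2\le\sum_v m_v$ for some $l$.

On the other hand $K=\kappa+M\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. Therefore
\[
-K^2=\mathcal V(G)+2\sum_v\kappa_v+\mathbf 1^TM\mathbf 1
=\mathcal V(G)+4|g|-4n+2e+\sum_vm_v .
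\]
Substituting into \eqref{eq:diff} proves the proposition.
\end{proof}

\section{The surgery complex}\label{sec:surgery}
\subsection{The link surgery formula}
Let $L=L_1\cup\dots\cup L_\ell\subset S^3$ be an oriented link, presented by a Heegaard diagram with two basepoints on each component. Its link Floer complex is free over $\Field[u_1,v_1,\dots,u_\ell,v_\ell]$. A generator $x$ has a Maslov grading $\mu(x)$ and Alexander gradings $A_i(x)$. The variable $u_i$ lowers $\mu$ by $2$ and $A_i$ by $1$. The variable $v_i$ preserves $\mu$ and raises $A_i$ by $1$. The Alexander gradings lie in the affine lattice
\[
\mathbb H(L)=\prod_i\Bigl(\Z+\tfrac12\,\mathrm{lk}(L_i,L-L_i)\Bigr).
\]

For $s\in\mathbb H(L)$, let $\mathfrak A(s)$ be the part of the complex in Alexander grading $s$. It is a free complex over $\Field[U_1,\dots,U_\ell]$, where $U_i=u_iv_i$. We also allow $s_i=+\infty$, which means setting $v_i=1$, and $s_i=-\infty$, which means setting $u_i=1$. These substitutions define maps $I_i^\pm$ from $\mathfrak A(s)$ to the complex in which $s_i$ is replaced by $\pm\infty$. For $N\subset\{1,\dots,\ell\}$, let $s^N$ be obtained from $s$ by replacing $s_i$ with $+\infty$ for all $i\in N$.

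Now fix integer framings on $L$, with linking matrix $\Lambda$ and columns $\Lambda_i$, and let $Y$ be the result of the surgery. Spin$^c$ structures on $Y$ correspond to the cosets $\mathfrak u\in\mathbb H(L)/\Lambda\Z^\ell$, with $c_1=[2s-\sum_i\Lambda_i]$ for $s\in\mathfrak u$. We use the following form of the surgery formula, for a basic system of diagrams. All modules are completed in the variables $U_i$.

\begin{thm}[Manolescu--Ozsv\'ath {\cite[Theorem~1.1 and Section~9]{MO}}]\label{thm:MO}
The module $\HFm(Y,\mathfrak u)$, with $U=U_1$, is the homology of a complex
\[
\mathcal C=\prod_{s\in\mathfrak u}\ \bigoplus_{N\subset\{1,\dots,\ell\}}\mathfrak A(s^N)
\]
over $\Field[[U_1,\dots,U_\ell]]$ with the following properties.
\begin{enumerate}
\item The differential is the sum of the internal differentials and of one map from the summand $(s,N)$ to the summand $(s+\sum_{i\in N''}\Lambda_i,\,N\cup N')$ for each nonempty $N'$ disjoint from $N$ and each $N''\subset N'$.
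\item For $N'=\{i\}$ and $N''=\emptyset$ this map is $I_i^+$. For $N'=N''=\{i\}$ it is $I_i^-$ followed by a chain homotopy equivalence.
\item If $\mathfrak u$ is torsion, the relative Maslov grading on the summand $(s,N)$ is $\mu+\nu(s)-|N|$. Here $\nu(s+\Lambda_i)-\nu(s)=2s_i+c_i$, for constants $c_i$ depending only on the linking numbers of $L_i$.
\end{enumerate}
\end{thm}

The values of the $c_i$ will play no role. It is convenient to set all the variables to zero. Write $\widetilde{\mathcal C}$ and $\widetilde{\mathfrak A}(s)$ for the quotients of $\mathcal C$ and $\mathfrak A(s)$ by $U_1,\dots,U_\ell$.

\begin{lem}\label{lem:tilde}
Let $\mathfrak u$ be torsion. If $H_*(\widetilde{\mathcal C})$ is supported in an interval of gradings of length $w$, then $\wid(Y,\mathfrak u)\le w$.
\end{lem}
\begin{proof}
The homology of $\mathcal C/U_1$ has the same graded dimension as $\HFa(Y,\mathfrak u)$, and in particular it is finite dimensional. Divide by $U_2,\dots,U_\ell$ one at a time, and consider the long exact sequence at each step. The homology stays finite dimensional. A nonzero class of maximal degree is not in the image of $U_i$, so it survives in the quotient. A nonzero class of minimal degree $d$ is killed by $U_i$, so it gives a nonzero class of degree $d-1$ in the quotient. The spread of the gradings therefore never decreases.
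\end{proof}

\begin{lem}\label{lem:model}
Let $\mathcal B$ be a homogeneous basis of $\HFLa(L)$.
\begin{enumerate}
\item The homology of $\widetilde{\mathfrak A}(s^N)$ is supported in the gradings
\[
\mu(x)-2\sum_{i\notin N}\max(A_i(x)-s_i,0),\qquad x\in\mathcal B.
\]
\item Let $i\notin N$. On $\mathfrak A(s^N)$, the map $I_i^+$ is a homotopy equivalence if $s_i\ge\max_{\mathcal B}A_i$, and $I_i^-$ is a homotopy equivalence if $s_i\le\min_{\mathcal B}A_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Cancel the unit entries in the differential of the link Floer complex. This gives a graded homotopy equivalent complex that is free on $\mathcal B$. The constructions of $\mathfrak A(s^N)$ and of $I_i^\pm$ are functorial, so we may use this model. In it, $\mathfrak A(s^N)$ is free on the elements
\[
x\cdot\prod_{i\notin N}u_i^{\max(A_i(x)-s_i,0)}\,v_i^{\max(s_i-A_i(x),0)},\qquad x\in\mathcal B.
\]
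This proves (1). Under either hypothesis in (2), the map takes this basis to the corresponding basis of its target, and so it is an isomorphism.
\end{proof}

\subsection{The link of a plumbing}
Fix a weighted graph $\Gamma$ as in Theorem~\ref{thm:genus}. From now on, \emph{all constants, including those implicit in $O(\cdot)$, depend only on $\Gamma$}.

The plumbing with all genera zero has a Kirby diagram with one knot $L_v$ for each vertex and one dotted circle for each edge outside a spanning tree. The knots $L_v$ have linking matrix $-M$, and the dotted circles have linking number zero with all other components. Raising $g_v$ by one amounts to taking the connected sum of $L_v$ with one component of the Borromean rings, and dotting the other two components \cite[Section~6.1]{GS}.

Replace the dots by the framing $0$. We obtain a framed link $L$ presenting $Y(\Gamma,g)$. Its components are indexed by $V\sqcup Z$, where $Z$ indexes the formerly dotted circles, and $\Lambda=(-M)\oplus0$.

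\begin{lem}\label{lem:support}
There is a constant $a$ such that $\ell\le a(1+|g|)$, and such that every $x\in\mathcal B$ satisfies
\[
|A_v(x)|\le g_v+a\ \ (v\in V),\qquad |A_j(x)|\le a\ \ (j\in Z),\qquad |\mu(x)|\le a(1+|g|).
\]
\end{lem}
\begin{proof}
The link $L$ is obtained from a fixed link by $|g|$ connected sums with the Borromean rings. Under connected sum, $\HFLa$ is the tensor product of the two groups. The Maslov gradings add, and so do the Alexander gradings of the two merged components \cite[Theorem~1.4]{OSzlinks}.

The Borromean rings are alternating, with Alexander polynomial $\prod_{i=1}^3(t_i^{1/2}-t_i^{-1/2})$. By \cite[Theorem~1.3]{OSzlinks}, their link Floer homology is supported where all $|A_i|\le1$. The lemma follows.
\end{proof}

The coefficient $1$ of $g_v$ in this lemma is what produces the exact leading term in Theorem~\ref{thm:genus}.

\subsection{The lattice}
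Fix a torsion spin$^c$ structure $\mathfrak u$ on $Y(\Gamma,g)$. The formula for $c_1$ shows that $s_j=0$ for all $s\in\mathfrak u$ and $j\in Z$. Choose $s^0\in\mathfrak u$. The elements of $\mathfrak u$ are then the vectors
\[
s(l)=s^0+\sum_{v\in V}l_v\Lambda_v,\qquad l\in\Z^V,
\]
each occurring once. Define $k(l)\in\mathbb Q^V$ and $q(l)\ge 0$ by
\[
k_v(l)=2s_v(l)+c_v+m_v,\qquad q(l)=k(l)^TM^{-1}k(l).
\]
Let $\varepsilon_v$ denote the basis vectors of $\Z^V$. Since $k(l+\varepsilon_v)=k(l)-2M\varepsilon_v$, we have
\begin{equation}\label{eq:step}
q(l\pm\varepsilon_v)-q(l)=4\bigl(m_v\mp k_v(l)\bigr).
\end{equation}
Comparing this with Theorem~\ref{thm:MO}(3), we may normalize the grading so that
\begin{equation}\label{eq:nu}
\nu(s(l))=-\tfrac14\,q(l).
\end{equation}

The function $q$ is proper, and the gradings of the complexes $\widetilde{\mathfrak A}(s^N)$ have a common upper bound. Hence $\widetilde{\mathcal C}$ is finite dimensional in each degree. In computing its homology degree by degree, we may therefore treat the product as a direct sum.

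We write $(l,N)$ for the summand $\widetilde{\mathfrak A}(s(l)^N)$, and associate to it the cube
\[
\square(l,N)=l+[0,1]^{V-N}\subset\mathbb R^V .
\]
By Theorem~\ref{thm:MO}(1), the differential takes a summand to summands whose cubes are faces of its own cube. These faces need not be proper, since $\Lambda_j=0$ for $j\in Z$.

\section{The upper bound}\label{sec:upper}
Choose a total order $\prec$ on $\Z^V$ such that $q(x)<q(y)$ implies $x\prec y$. Every point has finitely many predecessors. The \emph{top} of a cube is its largest vertex in this order.

For $x\in\Z^V$, the summands whose cubes have top $\preceq x$ span a subcomplex of $\widetilde{\mathcal C}$. These subcomplexes form an exhaustive filtration. Let $\mathcal G_x$ be the graded piece at $x$. It is spanned by the finitely many summands whose cubes have top $x$.

\begin{lem}\label{lem:acyclic}
There is a constant $r$ such that $\mathcal G_x$ is acyclic whenever $|k_v(x)|>2g_v+r$ for some $v\in V$.
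\end{lem}
\begin{proof}
Call $y\in\Z^V$ \emph{near} $x$ if all coordinates of $y-x$ have absolute value at most one. For such $y$ we have $|k_v(y)-k_v(x)|\le2(m_v+d_v)$. We can therefore choose $r$ so that, for all $v$ and all $y$ near $x$,
\begin{align}
k_v(x)>2g_v+r\quad&\Longrightarrow\quad k_v(y)>m_v\ \text{ and }\ s_v(y)\ge g_v+a,\label{eq:plus}\\
k_v(x)<-2g_v-r\quad&\Longrightarrow\quad k_v(y)<-m_v\ \text{ and }\ s_v(y)\le-g_v-a.\label{eq:minus}
\end{align}

Suppose first that $k_v(x)>2g_v+r$. By \eqref{eq:step} and \eqref{eq:plus}, we have $q(y+\varepsilon_v)<q(y)$ for all $y$ near $x$. In particular $x\prec x-\varepsilon_v$. So a cube with top $x$ that extends in the direction of $v$ has the form $\square+[0,1]\varepsilon_v$, where $\square$ has top $x$ and does not extend in that direction. Conversely, if $\square$ is such a cube, then $\square+[0,1]\varepsilon_v$ has top $x$.

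The summands of $\mathcal G_x$ thus come in pairs
\[
(l,N),\quad(l,N\cup\{v\}),\qquad v\notin N,\quad l_v=x_v .
\]
The map between the two members of a pair is $I_v^+$. The point $l$ is near $x$, so this map is a homotopy equivalence by \eqref{eq:plus} and Lemmas~\ref{lem:model}(2) and~\ref{lem:support}. The other map with $N'=\{v\}$ lands in a summand whose cube does not contain $x$, so it vanishes in $\mathcal G_x$.

Now filter $\mathcal G_x$ by the cardinality of $N-\{v\}$. The associated graded complex is a direct sum of mapping cones of homotopy equivalences. Hence $\mathcal G_x$ is acyclic.

If $k_v(x)<-2g_v-r$, then $q(y-\varepsilon_v)<q(y)$ for all $y$ near $x$. The same reasoning pairs the summands as
\[
(l,N),\quad(l+\varepsilon_v,N\cup\{v\}),\qquad v\notin N,\quad l_v=x_v-1 .
\]
The map within a pair is $I_v^-$ followed by a homotopy equivalence. It is a homotopy equivalence by \eqref{eq:minus} and Lemmas~\ref{lem:model}(2) and~\ref{lem:support}, and we conclude as before.
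\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
We have $\frac12\kappa_v=g_v+O(1)$. Proposition~\ref{prop:lower} therefore gives
\[
\wid(Y(\Gamma,g))\ge g^TM^{-1}g-O(1+|g|).
\]

For the opposite inequality, fix a torsion spin$^c$ structure $\mathfrak u$. By Lemma~\ref{lem:acyclic}, if $H_*(\widetilde{\mathcal C})$ is nonzero in some degree, then so is the homology of a summand $(l,N)$ with
\[
|k_v(l)|\le2g_v+r'\qquad\text{for all }v\in V,
\]
where $r'$ is a constant. We estimate the three terms of the grading $\mu+\nu-|N|$ on such a summand.

Since the entries of $M^{-1}$ are non-negative,
\[
0\le q(l)\le(2g+r'\mathbf 1)^TM^{-1}(2g+r'\mathbf 1)=4\,g^TM^{-1}g+O(1+|g|).
\]
By \eqref{eq:nu}, this confines $\nu$ to an interval of length $g^TM^{-1}g+O(1+|g|)$.

Next, $|s_v(l)|\le g_v+O(1)$ for $v\in V$, and $s_j(l)=0$ for $j\in Z$. Lemmas~\ref{lem:model}(1) and~\ref{lem:support} then show that $\mu=O(1+|g|)$ on the homology of the summand. Finally, $|N|\le\ell=O(1+|g|)$.

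So $H_*(\widetilde{\mathcal C})$ is supported in an interval of length $g^TM^{-1}g+O(1+|g|)$. None of the constants depends on $\mathfrak u$, and Lemma~\ref{lem:tilde} completes the proof.
\end{proof}

\section{Finite covers}\label{sec:covers}
To apply Theorem~\ref{thm:genus} we need covers with a fixed weighted graph. These are provided by the covers that are characteristic over every torus, familiar from \cite{Hempel,LW}.

\begin{lem}\label{lem:special}
Let $G$ be ample enough and let $f\geq 1$ be odd. Let $G_f$ have the same vertices, edges and weights as $G$, with genera $g_v(f)$ defined by
\[
2g_v(f)-2+d_v=f\kappa_v .
\]
Then $Y_{G_f}$ is a cover of $Y_G$ of degree $f^2$.
\end{lem}
\begin{proof}
If $G$ is a single vertex, then $Y_G$ is a circle bundle of Euler number $-m$ over a surface of positive genus. Pull it back to a connected $f$-fold cover of the base, where it has Euler number $-fm$. Then take a fiberwise $f$-fold cover, which has Euler number $-m$.

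Otherwise $Y_G$ is a union of products $F_v\times S^1$, where $F_v$ has genus $g_v$ and $d_v\ge1$ boundary circles. They are glued along their boundary tori by linear maps that depend only on the weighted graph.

Each $F_v$ has an $f$-fold cover $F'_v$ in which every boundary circle has connected preimage. This is clear for an annulus. If $g_v\ge1$, let $\tau$ be an $f$-cycle in the symmetric group, and send the boundary loops alternately to $\tau$ and $\tau^{-1}$. Their product is $1$ or $\tau$. Since $f$ is odd, $\tau^2$ is conjugate to $\tau$, so $\tau$ is a commutator. The assignment therefore extends to $\pi_1(F_v)$. The surface $F_v'$ is connected, has $d_v$ boundary circles, and has Euler characteristic $-f\kappa_v$. Its genus is thus $g_v(f)$.

Take the product of $F_v'\to F_v$ with the $f$-fold cover of the circle. Over each boundary torus this is the cover given by $f\Z^2\subset\Z^2$. Every gluing map preserves this subgroup, so it lifts, and the lift has the same matrix. The glued cover is $Y_{G_f}$.
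\end{proof}

\begin{prop}\label{prop:both}
Let $G$ be ample enough.
\begin{enumerate}
\item As $f\to\infty$ through odd values, $\wid(Y_{G_f})=\frac14f^2\,\Vol(Y_G)+O(f)$.
\item Every connected finite cover $Y'$ of $Y_{G_f}$ satisfies
\[
\frac{\wid(Y')}{\deg(Y'\to Y_G)}\ \ge\ \frac14\Vol(Y_G)-\frac{n+e}{f^2}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Recall that $\Vol(Y_G)=\kappa^TM^{-1}\kappa$. Since $g_v(f)=\frac12f\kappa_v+O(1)$, part (1) follows from Theorem~\ref{thm:genus}.

For (2), let $D$ be the degree of $Y'\to Y_{G_f}$. The graph $G_f$ has $n$ vertices and $e$ edges, and $\mathcal V(G_f)=f^2\Vol(Y_G)$. By Lemma~\ref{lem:cover} and Proposition~\ref{prop:lower},
\[
\wid(Y')\ge\tfrac14Df^2\,\Vol(Y_G)-D(n+e).
\]
Now divide by $\deg(Y'\to Y_G)=Df^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\pi_1(Y)$ is finite, the universal cover is $S^3$. Its width and its volume are both zero, and the theorem follows. So suppose that $\pi_1(Y)$ is infinite.

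Let $Y_1$ be any finite cover of $Y$. By Lemma~\ref{lem:ample} it has a finite cover $Y_G$ with $G$ ample enough, and $\Vol(Y_G)=\deg(Y_G\to Y)\Vol(Y)$. Proposition~\ref{prop:both}(1) gives
\begin{equation}\label{eq:limit}
\lim_{f\to\infty}\frac{4\,\wid(Y_{G_f})}{\deg(Y_{G_f}\to Y)}=\Vol(Y).
\end{equation}
All the $Y_{G_f}$ cover $Y_1$, and $Y_1$ was arbitrary. Hence $\volF(Y)\le\Vol(Y)$.

Conversely, fix one such $G$, and take $Y_{G_f}$ as the first cover in the definition of $\volF$. Proposition~\ref{prop:both}(2) gives
\[
\volF(Y)\ge\Vol(Y)-\frac{4(n+e)}{f^2}.
\]
Letting $f\to\infty$ proves the equality.

To construct the tower, enumerate the connected finite covers of $Y$ as $Z_1,Z_2,\dots$. Given $Y_{k-1}$, choose $G$ ample enough so that $Y_G$ covers both $Y_{k-1}$ and $Z_k$. Then put $Y_k=Y_{G_f}$, with $f$ so large that the quotient in \eqref{eq:limit} is within $1/k$ of $\Vol(Y)$.
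\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) follows from Theorem~\ref{thm:main} and Wahl's characterization of log canonical singularities.

For (2), note that any two finite covers of $Y$ have a common finite cover. It follows that $\volF$ is multiplicative under finite covers. By duality it does not depend on the orientation. The Seifert volume of an $\widetilde{\mathrm{SL}}_2$-manifold has the same two properties \cite{BG}. We may thus assume that $Y$ is a circle bundle of Euler number $-m<0$ over a surface of genus $g\ge2$. Its Seifert volume is $4\pi^2(2g-2)^2/m$ \cite{BG}, and $\Vol(Y)=(2g-2)^2/m$.
\end{proof}

\section{An example: two tori meeting twice}\label{sec:example}
Let $G$ have two vertices of genus one and weight $-3$, joined by two edges. Then
\[
M=\begin{pmatrix}3&-2\\-2&3\end{pmatrix},\qquad
M^{-1}=\frac15\begin{pmatrix}3&2\\2&3\end{pmatrix},\qquad
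\kappa=(2,2),
\]
so $\Vol(Y_G)=8$. The graph has a cycle and vertices of positive genus, and so it is not covered by the isomorphism of \cite{Zemke}.

For odd $f$, the graph $G_f$ has two vertices of genus $f$, and $Y_{G_f}$ covers $Y_G$ with degree $f^2$. Proposition~\ref{prop:lower} and Theorem~\ref{thm:genus} give
\[
2f^2+2f-1\ \le\ \wid(Y_{G_f})\ \le\ 2f^2+O(f).
\]
The width is quadratic in $f$, although $b_1(Y_{G_f})=4f+1$ is only linear. Four times the width, divided by the degree, tends to the volume $8$.

\end{document}
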